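\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OOO}{\mathcal O}
\newcommand{\MMM}{\mathcal M}
\newcommand{\AAA}{\mathcal A}
\newcommand{\TTT}{\mathcal T}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hyperplane sections of $K3$ surfaces]
{Hyperplane sections of $K3$ surfaces and the Fermat sextic double plane
in characteristic $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J28, 14G17, 14H10}

\begin{abstract}
Let $X$ be a $K3$ surface in characteristic different from $2$ and $3$,
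and let $L$ be an ample line bundle on $X$ without fixed components.
We prove that the curves in $|L|$ have maximal variation in moduli,
with exactly one exception:
the Fermat sextic double plane in characteristic $5$.
No assumption is made on the height of $X$ or on the degree of $L$.
When $L$ is very ample, we show that the Kodaira--Spencer map
at a general member of $|L|$ is injective.
As a by-product, we obtain a proof of the corresponding theorem of
Dutta--Huybrechts and Bakker in characteristic $0$ that does not use Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}
The supersingular $K3$ surface with Artin invariant $1$ in characteristic $5$
is the double plane
$$
X_F:=\{w^2=x^6+y^6+z^6\}\subset \P(3,1,1,1).
$$
Let $h_F$ be the pull-back of the class of a line.
Starting from $h_F$, Shimada~\cite{Shimada} computed $65$ projective models
of degree $2$ of this surface, and observed in them
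phenomena special to characteristic $5$.
The Fermat model is the only smooth one in his list.
Its branch curve is Hermitian, and as a consequence
all smooth members of $|h_F|$ are isomorphic.
\par
\medskip
In this paper we show that this behaviour singles out $(X_F,h_F)$ among
the smooth projective models of all $K3$ surfaces,
of all degrees and in all characteristics other than $2$ and $3$.
On every other such model, the hyperplane sections
have as many moduli as they have parameters.
\par
\medskip
We set up the terminology.
Let $k$ be an algebraically closed field of characteristic $p$,
where $p=0$ or $p\ge 5$, and let $X$ be a $K3$ surface over $k$.
As in~\cite{Shimada}, a \emph{polarization} is a line bundle $L$ of positive degree
$$
d:=L^2=2g-2
$$
such that $|L|$ is non-empty and free of fixed components.
The corresponding projective model is smooth exactly when $L$ is ample.
Let $L$ be an ample polarization.
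Then $|L|$ has dimension $g$, and its general member is a smooth curve of genus $g$.
Hence we have a rational map
$$
\mu_L : |L|\dashrightarrow M_g
$$
to the moduli space of curves.
We say that $L$ has \emph{maximal variation} if $\mu_L$ is generically finite onto its image.
The main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $L$ be an ample polarization of a $K3$ surface $X$ in characteristic $p\ne 2,3$.
Then $L$ has maximal variation, unless $p=5$ and $(X,L)\cong (X_F,h_F)$.
In the exceptional case, $\mu_L$ is constant.
\end{theorem}

In positive characteristic, a generically finite map can have
a degenerate differential everywhere.
For embedded $K3$ surfaces, this does not happen to $\mu_L$.

\begin{theorem}\label{thm:inf}
Let $L$ be a very ample line bundle on a $K3$ surface $X$ in characteristic $p\ne 2,3$.
Then a general member $C$ of $|L|$ satisfies
$$
H^0(C, T_X|_C)=0.
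$$
Equivalently, the Kodaira--Spencer map $H^0(C,N_{C/X})\to H^1(C,T_C)$ is injective.
\end{theorem}

Both theorems fail for $p=3$, because the smooth plane sections of the Fermat quartic
in characteristic $3$ are all isomorphic (see~\cite{Beauville90}).
We do not classify the exceptions in characteristics $2$ and $3$,
and we do not treat projective models with singular points.
\par
\medskip
The Jacobians of the curves in $|L|$ are the smooth fibres of a Lagrangian fibration,
the Beauville--Mukai system.
Matsushita conjectured that a Lagrangian fibration of a compact hyperk\"ahler manifold
is either isotrivial or of maximal variation.
This was proved under a genericity assumption by van Geemen and Voisin~\cite{vGV},
and in general by Bakker~\cite{Bakker}.
Theorem~\ref{thm:main} establishes this dichotomy for the Beauville--Mukai systems of ample
polarizations in every characteristic $p\ge 5$, and identifies the only isotrivial one.

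Over the complex numbers, Theorem~\ref{thm:main} was proved in many cases
by Dutta and Huybrechts~\cite{DH}, and the remaining cases follow from their work
combined with~\cite{Bakker}.
See~\cite{Beauville25, BP} for more general complex varieties,
and~\cite{BMMN} for the weak Lefschetz property
that corresponds to the case of quartic surfaces.
In positive characteristic, Beauville~\cite{Beauville90} studied the hypersurfaces
whose hyperplane sections have constant moduli.
The proofs in~\cite{vGV, Bakker} rest on the transcendental part of
the Hodge structure on $H^2$, and a supersingular $K3$ surface has no transcendental cohomology.
Arguments based on the stability of $T_X$ also meet a difficulty,
since a $K3$ surface in positive characteristic can be uniruled.
\par
\medskip
The proof of Theorem~\ref{thm:inf} has three ingredients.
(i) We differentiate a section of $T_X|_C$ with respect to the equation of $C$,
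as in the theorem of Grauert and M\"ulich.
In characteristic $p$, an object with derivative zero descends only through
a Frobenius morphism (compare~\cite{Ein}).
We use this to extend it to the non-reduced curve $pC$,
which is thick enough when $p\ge 5$.
(ii) We do not need $T_X$ to be stable.
We show instead that a destabilizing line bundle has no sections on $C$.
(iii) The obstruction to extending a section of $T_X|_C$ to $2C$
is the restriction of a cohomology class on $X$, and this forces it to vanish.
For quartics, the last step is a form of the socle argument of
Huneke and Ulrich~\cite{HU}.
\par
\medskip
The plan of the paper is the following.
In Section~\ref{sec:generic}, we study the generic hyperplane section and its descent to $pC$.
In Section~\ref{sec:sub}, we show that a non-zero section of $T_X|_C$ has no zeros.
Theorem~\ref{thm:inf} is proved in Section~\ref{sec:proofinf}.
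Section~\ref{sec:planes} deals with double planes, and it is there that $X_F$ appears.
In Section~\ref{sec:proofmain}, we treat the other hyperelliptic models and
finish the proof of Theorem~\ref{thm:main}.
\par
\medskip
{\bf Notation.}
(1) Line bundles on a surface are often written additively.
\par
(2) We put $T:=T_X$ and fix a trivialization of $\wedge^2 T$.
We have $c_2(T)=24$, and $H^0(X,T)=0$ by Rudakov and Shafarevich~\cite{RS}.

\section{The generic hyperplane section}\label{sec:generic}
In Sections~\ref{sec:generic} and~\ref{sec:sub}, we assume that $p\ge 5$ and that $L$ is very ample.
Thus $X\subset\P^g$ with $g\ge 3$ and $d\ge 4$,
and the smooth hyperplane sections are canonically embedded, hence non-hyperelliptic.
By Saint-Donat~\cite{SD}, the surface $X$ is projectively normal,
its ideal is generated in degrees $\le 4$, and $H^1(X,mL)=0$ for all $m\in \Z$.
The bundle $\Omega_X(2L)$ is globally generated, being a quotient of $\Omega_{\P^g}(2)$.

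\subsection{Differentiation with respect to the hyperplane}
Let $s_0,\dots,s_g$ be a basis of $H^0(X,L)$. We put
$$
K:=k(t_1,\dots,t_g),\qquad s:=s_0+t_1s_1+\dots+t_gs_g,\qquad C:=\{s=0\}\subset X_K .
$$
Then $C$ is a smooth geometrically connected curve over $K$,
and $s_1,\dots,s_g$ restrict to a basis of $H^0(C,L)=H^0(C,\omega_C)$.
The curve $C$ passes through no point of $X(k)$.

Let $\Omega_K:=\Omega_{K/k}$, which has the basis $dt_1,\dots,dt_g$, and let
$\MMM:=\Omega_{C/X}$ be the sheaf of relative differentials of the projection $C\to X$.
The conormal sequence of $C\subset X_K$ over $X$ is
\begin{equation}\label{eq:M}
0\longrightarrow L^{-1}|_C\xrightarrow{\ \sum s_i\,dt_i\ }\Omega_K\otimes_K\OOO_C
\longrightarrow \MMM\longrightarrow 0 .
\end{equation}
Hence $\MMM$ is a globally generated vector bundle of rank $g-1$
with $\det\MMM\cong\omega_C$ and $H^0(C,\MMM^\vee)=0$.
The line subbundle in~\eqref{eq:M} defines the canonical embedding of $C$
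into the space of lines in $\Omega_K$.

\begin{lemma}\label{lem:M}
{\rm (1)} We have $H^0(C,\MMM)=\Omega_K$.
\par
{\rm (2)} The map $\wedge^j\Omega_K\to H^0(C,\wedge^j\MMM)$ is injective for $j<g$.
\par
{\rm (3)} Every invertible subsheaf of $\MMM$ has degree $\le 1$.
\end{lemma}
\begin{proof}
We may extend the scalars to an algebraic closure $\Kbar$ of $K$.

(1) The map $H^1(C,L^{-1})\to\Omega_K\otimes H^1(C,\OOO_C)$ is dual to the multiplication
$H^0(\omega_C)^{\otimes 2}\to H^0(\omega_C^{2})$, which is surjective by projective normality.

(2) An element of the kernel has zero exterior product with every fibre of the
line subbundle in~\eqref{eq:M}. These fibres span $\Omega_K$, so the element is zero when $j<g$.

(3) We follow Paranjape and Ramanan~\cite{PR}.
Suppose that $A\subset\MMM$ is a line subbundle of degree $a\ge 2$.
The quotient $Q$ is globally generated of rank $g-2$, and $H^0(Q^\vee)=0$.
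It is generated by $g-1$ general sections, and dualizing we obtain
$$
0\to Q^\vee\to\OOO_C^{\,g-1}\to\omega_C\otimes A^{-1}\to 0 .
$$
Hence $h^0(\omega_C\otimes A^{-1})\ge g-1$, and so $h^0(A)\ge a$ by Riemann--Roch.
Clifford's theorem gives $a=h^0(A)=2$, which is impossible on a non-hyperelliptic curve.
\end{proof}

Since $T|_C$ is pulled back from $X$, it has a connection relative to $X$,
$$
\delta : T|_C\longrightarrow T|_C\otimes\MMM ,
$$
for which the local sections of $T$ are horizontal.
We also write $\delta:\OOO_C\to\MMM$ for the relative differential.

\subsection{Descent to $pC$}
The section $s^p=s_0^p+\sum t_i^ps_i^p$ is defined over $K^p=k(t_1^p,\dots,t_g^p)$.
Let $D\subset X_{K^p}$ be its zero scheme. Then $D_{\Kbar}=p\,C_{\Kbar}$,
and the projection $X_K\to X_{K^p}$ maps $C$ to $D$.

\begin{lemma}\label{lem:descent}
A section $v$ of $T|_C$ with $\delta v=0$ is the pull-back of a section of $T|_D$.
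A line subbundle $A\subset T|_C$ with $\delta A\subset A\otimes\MMM$
is the pull-back of a line subbundle of $T|_D$.
\end{lemma}
\begin{proof}
The images of $C$ and $D$ in $X$ are covered by the open sets $\{s_i\ne0\}$ with $i\ge 1$.
Over $\{s_g\ne 0\}$, the schemes $C$ and $D$ are localizations of the affine spaces with
coordinates $t_1,\dots,t_{g-1}$ and $t_1^p,\dots,t_{g-1}^p$, respectively,
and $C\to D$ is a base change of the relative Frobenius morphism.
The other open sets are similar.
Hence $D$ is a regular integral curve, $C\to D$ is faithfully flat,
and $k(D)$ is the kernel of $\delta$ on $k(C)$.

Let $e_1,e_2$ be a rational frame of $T$ on $X$.
The coefficients of $v$ lie in $k(D)$, so $v$ is a rational section of $T|_D$.
It is regular by faithful flatness.
If $A$ is generically spanned by $e_1+\varphi e_2$, then $\delta\varphi=0$.
Thus $e_1+\varphi e_2$ spans a line subbundle of $T|_D$, whose pull-back is $A$.
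\end{proof}

\begin{lemma}\label{lem:D}
We have $H^0(D,T|_D)=0$.
\end{lemma}
\begin{proof}
Since $H^0(X,T)=0$, it is enough to show that $H^1(X,T(-pL))=0$.
For $m\ge 1$, the map $H^2(X,-mL)\to H^2(X,(1-m)L)^{g+1}$ in the Euler sequence
is dual to the surjection $H^0(L)\otimes H^0((m-1)L)\to H^0(mL)$. Therefore
\begin{equation}\label{eq:euler}
H^1(X,T_{\P^g}|_X(-mL))=0\qquad (m\ge 1).
\end{equation}
The normal bundle $N_{X/\P^g}$ embeds into a direct sum of copies of $\OOO_X(4L)$.
As $p\ge 5$, we have $H^0(N_{X/\P^g}(-pL))=0$, and the normal sequence gives the assertion.
\end{proof}

\section{Line bundles in the tangent bundle}\label{sec:sub}

\subsection{Subsheaves on the surface}
\begin{lemma}\label{lem:nef}
Let $M\subset T$ be a saturated invertible subsheaf with $M\cdot L>0$.
Then $L-M$ is nef and big, and $H^0(C,M|_C)=0$.
\end{lemma}
\begin{proof}
We first recall why $X$ is uniruled (see~\cite{Langer}).
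The $p$th power of vector fields induces a linear map $M^{\otimes p}\to T/M\subset M^{-1}$,
which is zero because $M\cdot L>0$.
Hence $M$ is a $p$-closed foliation.
Let $q:X\to Y$ be the quotient by it.
Outside a finite set, $Y$ is smooth and $q^*K_Y=-(p-1)M$.
The images of the general members of $|L|$ lie in the smooth locus of $Y$
and have negative degree with respect to $K_Y$.
By~\cite{MM}, the surface $Y$ is uniruled, and so is $X$, since $q$ is purely inseparable.

It follows that $X$ has Picard number $22$ (see~\cite{Shioda}).
In particular, $X$ has genus one fibrations.
By Kov\'acs' theorem, the closed cone of curves of $X$ is the closure of the cone
generated by the smooth rational curves and the fibres of these fibrations
(see~\cite{Kovacs}, and Chapter~8 of~\cite{Huybrechts} for arbitrary characteristic).
Since $M\to T$ has only finitely many zeros, its restriction to any curve is non-zero.

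The general fibre $E$ of a genus one fibration is smooth, because $p\ge5$.
The bundle $T|_E$ is an extension of $\OOO_E$ by $\OOO_E$.
Hence $M\cdot E\le 0$, and
\begin{equation}\label{eq:E}
(L-M)\cdot E>0 .
\end{equation}
Let $\Gamma$ be a smooth rational curve with ideal sheaf $I$.
The bundle $T|_\Gamma$ is an extension of $\OOO(-2)$ by $T_\Gamma=\OOO(2)$.
If $M\cdot\Gamma\ge 2$, then $M|_\Gamma$ maps isomorphically onto $T_\Gamma$.
The local sections of $M$ then preserve $I$, and their action defines a connection on $I/I^2$.
This is impossible, because the degree $2$ of $I/I^2$ is not divisible by $p$.
Hence $M\cdot\Gamma\le 1$, and $(L-M)\cdot\Gamma\ge 0$.

Thus $L-M$ is nef.
If its square were zero, it would be a multiple of a fibre $E$, contrary to~\eqref{eq:E}.
So $L-M$ is nef and big, and $H^1(X,M-L)=0$ (see Chapter~2 of~\cite{Huybrechts}).
Every section of $M|_C$ therefore lifts to $H^0(X_K,M)\subset H^0(X_K,T)=0$.
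\end{proof}

\begin{lemma}\label{lem:two}
Let $\OOO_X(-N)\subset T$ be a saturated invertible subsheaf.
If $h^0(T(N))\ge 2$, then $N\cdot L\ge 5$.
\end{lemma}
\begin{proof}
Let $\sigma\in H^0(T(N))$ be the given section.
Its zero scheme $Z$ is finite of length $24+N^2$.
Let $\sigma'$ be a linearly independent section.
Then $\sigma\wedge\sigma'\ne0$, since otherwise $\sigma'/\sigma$ would be
a non-constant function regular outside $Z$.
The divisor $\Delta\in|2N|$ of $\sigma\wedge\sigma'$ contains the scheme $Z$,
and $x:=N\cdot L\ge 0$.
For a general $\beta\in H^0(\Omega_X(2L))$, the divisor of $\beta(\sigma)\in H^0(2L+N)$
contains $Z$ and has no component in common with $\Delta$.
Hence $24+N^2\le 2N\cdot(2L+N)$. By the Hodge index theorem, we obtain
$$
24\le 4x+N^2\le 4x+x^2/4,
$$
and so $x\ge 5$.
\end{proof}

\subsection{Subsheaves on the generic curve}
We now apply Bogomolov's method of elementary transformations to the curve $pC$.

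\begin{proposition}\label{prop:nozero}
A non-zero section of $T|_C$ vanishes nowhere.
\end{proposition}
\begin{proof}
Suppose that a non-zero section has a zero divisor of degree $a>0$.
It spans a line subbundle $A\subset T|_C$ of degree $a$, with quotient $A^{-1}$.
The connection $\delta$ induces a linear map $A\to A^{-1}\otimes\MMM$,
which is zero by Lemma~\ref{lem:M}\,(3).
By Lemma~\ref{lem:descent}, $A$ comes from a line subbundle $\AAA\subset T|_D$.

We extend the scalars to $\Kbar$, so that $D$ becomes $pC$.
Let $W$ be the kernel of $T\to (T|_{pC})/\AAA$.
It is a vector bundle of rank $2$ with $c_1(W)=-pL$ and $c_2(W)=24-pa$.
By Riemann--Roch and Serre duality,
$$
2\dim\End(W)\ \ge\ \chi(W,W)\ =\ 8+p^2d-4(24-pa)\ >\ 2 .
$$
Hence $W$ is not simple, and so it is not slope stable with respect to $L$.
There is therefore a saturated subsheaf $\OOO(-N)\subset W$ with
$x:=N\cdot L\le pd/2$. Computing $c_2(W)$ from this subsheaf, we obtain
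\begin{equation}\label{eq:c2}
px-N^2\le 24-pa .
\end{equation}

Let $M=\OOO(-N_0)$ be the saturation of $\OOO(-N)$ in $T$,
and let $j$ be the multiplicity of $C$ in the effective divisor $N-N_0$.
Since $T$ embeds into a sum of copies of $\OOO(2L)$, we have $N_0\cdot L\ge -2d$.
Hence $jd\le pd/2+2d$, and so $j<p$.
At the generic point of $C$, the sheaf $(T|_{pC})/\AAA$ is isomorphic to $\OOO/(s^p)$,
and the image of $M$ in it is killed by $s^j$.
It follows that $M|_C$ maps into $A$.

Suppose that $h^0(T(N_0))=1$.
Since $\Pic(X_{\Kbar})=\Pic(X)$, the subsheaf $M\subset T$ is then defined over $k$.
The zeros of $M\to T$ are points of $X(k)$, and $C$ avoids them.
Hence $M|_C=A$. This line bundle has positive degree and a non-zero section,
contrary to Lemma~\ref{lem:nef}.

Thus $h^0(T(N_0))\ge2$, and Lemma~\ref{lem:two} over $\Kbar$ gives $x\ge N_0\cdot L\ge5$.
The function $px-x^2/d$ is increasing for $x\le pd/2$.
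By~\eqref{eq:c2} and the Hodge index theorem,
$$
24-p\ \ge\ px-N^2\ \ge\ px-x^2/d\ \ge\ 5p-25/d .
$$
These inequalities force $p=5$, $d=4$, $x=5$ and $N^2=6$.
Then $(N-L)^2=0$ and $(N-L)\cdot L=1$.
By Riemann--Roch, $N-L$ is effective, and so it is the class of a line.
But a line has self-intersection number $-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:inf}}\label{sec:proofinf}
The case $p=0$ follows from the case $p\ge 5$, by spreading out $(X,L)$ over
a finitely generated $\Z[1/6]$-algebra and using semicontinuity.
We therefore assume $p\ge5$ and keep the notation of Section~\ref{sec:generic}.
By semicontinuity again, it is enough to show that the $K$-vector space
$$
G:=H^0(C,T|_C)
$$
is zero. By Proposition~\ref{prop:nozero}, we have $H^0(C,T(-L))=0$.
Hence~\eqref{eq:M} gives an exact sequence
$$
0\to G\otimes_K\Omega_K\to H^0(C,T\otimes\MMM)\to H^1(C,T(-L)).
$$
For a non-zero $v\in G$, let $o(v)\in H^1(C,T(-L))$ be the image of $\delta v$.
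In Steps 1--3, we show that $o(v)=0$, that is,
\begin{equation}\label{eq:closed}
\delta v\in G\otimes_K\Omega_K .
\end{equation}

\subsection{Step 1}
Choose local lifts $v_\alpha$ of $v$ to sections of $T$ on $X_K$,
and write $v_\alpha-v_\beta=s\,n_{\alpha\beta}$.
The cocycle $(n_{\alpha\beta})$ defines a class $n\in H^1(X_K,T(-L))$,
which is non-zero because $H^0(X_K,T)=0$.
The derivations $\partial_i:=\partial/\partial t_i$ act on the local sections
of any bundle on $X_K$ that is pulled back from $X$, and we have
$$
\partial_iv_\alpha-\partial_iv_\beta=s_i\,n_{\alpha\beta}+s\,\partial_in_{\alpha\beta}.
$$
The restrictions to $C$ of $\sum_i\partial_iv_\alpha\otimes dt_i$ are local lifts of $\delta v$.
We conclude that
\begin{equation}\label{eq:o}
o(v)=n|_C,
\end{equation}
and that the following hold in $H^1(X_K,T)$:
\begin{equation}\label{eq:socle}
s\,n=0,\qquad s_i\,n\in s\,H^1(X_K,T(-L))\quad (i=1,\dots,g).
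\end{equation}

\subsection{Step 2}
Suppose that $g\ge 4$. By Lemma~\ref{lem:M}\,(1), we can regard
$$
\psi:=v\wedge\delta v\in H^0(C,\MMM)
$$
as an element of $\Omega_K$.
If $\psi=0$, then $\delta v\in v\otimes H^0(C,\MMM)$ because $v$ has no zeros,
and~\eqref{eq:closed} holds. Suppose that $\psi\ne0$.

Write $v=v_1e_1+v_2e_2$, where $e_1,e_2$ is a rational frame of $T$ on $X$ with $e_1\wedge e_2=1$.
The images of $\psi$ and $d\psi$ in the de Rham complex of $k(C)$ over $k(X)$ are
$$
v_1\,\delta v_2-v_2\,\delta v_1\qquad\textrm{and}\qquad 2\,\delta v_1\wedge\delta v_2 .
$$
Hence the image of $\psi\wedge d\psi$ is zero.
Since $g\ge4$, Lemma~\ref{lem:M}\,(2) shows that $\psi\wedge d\psi=0$ in $\wedge^3\Omega_K$.
Thus $d\psi=2\,\theta\wedge\psi$ for some $\theta\in\Omega_K$.
In $\wedge^2\MMM$, we then have
$$
\delta v_i\wedge\psi=v_i\,\delta v_1\wedge\delta v_2=v_i\,\theta\wedge\psi\qquad(i=1,2).
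$$
Therefore there is a rational section $w$ of $T|_C$ such that
$$
\delta v=v\otimes\theta+w\otimes\psi .
$$
It remains to show that $w$ is regular.

The polar divisor of $w$ is contained in the zero scheme of the section $\psi$ of $\MMM$.
This scheme is the fibre of the canonical embedding of $C$ over the point $[\psi]$,
so it is empty or a reduced $K$-point $y$.
Suppose that $w$ has a pole, necessarily a simple pole at $y$.
Let $e$ be a local generator at $y$ of $L^{-1}|_C\subset\Omega_K\otimes\OOO_C$ with $e(y)=\psi$.
The section $w\otimes\psi$ of $T\otimes\MMM$ is lifted to $T\otimes\Omega_K$
by $w\otimes\psi$ outside $y$, and by $w\otimes(\psi-e)$ near $y$.
So $o(v)$ is represented, up to sign, by the principal part of $w\otimes e$ at $y$.

Since $\Omega_X(2L)$ is globally generated, there is $\beta\in H^0(X,\Omega_X(2L))$
such that the local section $\beta(w\otimes e)$ of $L|_C\cong\omega_C$ has a simple pole at $y$.
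Its residue is non-zero, and hence $\beta\cup o(v)\ne0$ in $H^1(C,\omega_C)$.
On the other hand, by~\eqref{eq:o}, this class is the restriction of
$\beta\cup n\in H^1(X_K,L)=0$. This contradiction proves~\eqref{eq:closed} for $g\ge 4$.

\subsection{Step 3}
For $g=3$, we use the following fact.

\begin{lemma}\label{lem:cubics}
Let $S$ be a polynomial ring in three variables over a field,
and let $I=(f_1,\dots,f_4)$ be an ideal of finite colength generated by cubic forms.
Suppose that $\sum\ell_if_i=0$, where the $\ell_i$ are linear forms, not all zero.
Then the socle of $S/I$ is zero in degree $3$.
\end{lemma}
\begin{proof}
After a linear change of the generators, we may assume that $\ell_1,\dots,\ell_r$
are linearly independent and that the other $\ell_i$ are zero.

If $r=1$, then $f_1=0$, and $S/I$ is a complete intersection with socle in degree $6$.

If $r=2$, then $f_1=\ell_2q$ and $f_2=-\ell_1q$ for a quadric $q$.
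The complete intersection $S/(q,f_3,f_4)$ has its socle in degree $5$.
Hence a non-zero socle element of $S/I$ of degree $3$ is represented by $\ell q$,
where $\ell$ is a linear form independent of $\ell_1,\ell_2$.
Since $\ell^2q\in I$, we have $(\ell^2-m_1\ell_1-m_2\ell_2)\,q\in(f_3,f_4)$
for some linear forms $m_1,m_2$.
As $q$ is a non-zero-divisor modulo $(f_3,f_4)$, we obtain $\ell^2=m_1\ell_1+m_2\ell_2$, which is absurd.

If $r=3$, then the Koszul complex of $\ell_1,\ell_2,\ell_3$ shows that $f_1,f_2,f_3$ are
the signed minors of a $2\times3$ matrix with one linear row and one quadratic row.
They generate an ideal of height at least $2$.
By the Hilbert--Burch theorem, $S/(f_1,f_2,f_3)$ is Cohen--Macaulay of dimension $1$, with resolution
$$
0\to S(-4)\oplus S(-5)\to S(-3)^3\to S .
$$
Then $f_4$ is a non-zero-divisor on this ring, and $S/I$ has a resolution of length $3$
whose last term is $S(-7)\oplus S(-8)$. So its socle lies in degrees $4$ and $5$.
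\end{proof}

Let $X=\{f=0\}\subset\P^3$, let $J\subset K[s_0,\dots,s_3]$ be the ideal
generated by the partial derivatives $f_1,\dots,f_4$ of $f$, and put $R:=K[s_0,\dots,s_3]/J$.
The normal sequence gives injections $R_{4+m}\to H^1(X_K,T(mL))$,
compatible with multiplication by linear forms.
For $m=-1$, this map is bijective by~\eqref{eq:euler}.
Hence $n$ is represented by a cubic form $u\notin J$.
By~\eqref{eq:socle}, we have $su=\sum\ell_if_i$ with linear forms $\ell_i$.
They are not all multiples of $s$, since $u\notin J$.
Thus Lemma~\ref{lem:cubics} applies to $R/sR$.
By~\eqref{eq:socle} again, $u$ lies in the socle of $R/sR$, and so $u\in sR_2$.
Therefore $o(v)=n|_C=0$.

\subsection{Step 4}
Suppose that $G\ne0$. We first note that the evaluation map
\begin{equation}\label{eq:ev}
G\otimes_Kk(C)\longrightarrow T\otimes k(C)
\end{equation}
is injective.
Indeed, two non-zero sections that are proportional over $k(C)$
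are proportional over $K$ by Proposition~\ref{prop:nozero}.
If two sections are independent over $k(C)$, their exterior product is a non-zero constant,
so they trivialize $T|_C$ and span $G$.

By~\eqref{eq:closed}, we can write
$$
\delta v=\sum_i\nabla_iv\otimes dt_i\qquad(v\in G),
$$
and $\nabla$ is a connection on the $K$-vector space $G$.
Since $\delta$ is integrable and~\eqref{eq:ev} is injective,
the curvature of $\nabla$ has zero image in $\End(G)\otimes H^0(C,\wedge^2\MMM)$.
By Lemma~\ref{lem:M}\,(2), it is zero. Hence the operators $\nabla_i$ commute.

For $i\ne j$, put $\varphi:=s_i/s_j\in k(X)$.
Then $\partial:=\partial_i-\varphi\,\partial_j$ is a derivation of $k(C)$ over $k(X)$ with $\partial^p=0$.
Applying $\partial$ to the coefficients of $v\in G$ in a rational frame on $X$, and repeating this $p$ times, we obtain
$$
\nabla_i^p\,v-\varphi^p\,\nabla_j^p\,v=0 .
$$
Since $\varphi$ is non-constant on $C$ and~\eqref{eq:ev} is injective, we have $\nabla_i^p=0$.
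Thus $\nabla_1,\dots,\nabla_g$ are commuting nilpotent operators on $G$,
and they have a common non-zero null vector $v$.
Then $\delta v=0$, which contradicts Lemmas~\ref{lem:descent} and~\ref{lem:D}.
Hence $G=0$.

The statement on the Kodaira--Spencer map follows from the sequence
$0\to T_C\to T|_C\to N_{C/X}\to0$. \qed

\section{Double planes}\label{sec:planes}
From now on, $p$ is either $0$ or $\ge5$.
The map $\mu_L$ extends to a morphism to $\overline{M}_g$ on the open set of stable members of $|L|$.
If $L$ does not have maximal variation, then no fibre of this morphism has an isolated point.

\begin{proposition}\label{prop:planes}
Theorem~\ref{thm:main} holds for $d=2$.
\end{proposition}
\begin{proof}
The surface $X$ is a double cover of $\P^2$ branched along a smooth sextic $B$.

Suppose that a general tangent line of $B$ has contact of order $>2$.
Then $p>0$ and this order is a power of $p$, so that $p=5$.
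By Pardini's theorem~\cite{Pardini} (see also~\cite{Homma}),
a smooth plane curve of degree $p+1$ all of whose points are flexes
is projectively equivalent to the Fermat curve.
Thus $(X,L)\cong(X_F,h_F)$.
The restriction of the Fermat sextic to a transversal line is a binary form
$\sum a_{ij}u_iu_j^5$ with $(a_{ij})$ invertible.
By Lang's theorem, it is equivalent to $u_0^6+u_1^6$. Hence $\mu_L$ is constant.

Suppose now that a general tangent line has contact of order $2$.
Since $p\ne2$, the curve $B$ is reflexive (see~\cite{Kleiman}).
So the tangent line at a general point $b$ meets $B$ in $2b+r_1+\dots+r_4$, where the five points are distinct.
Its inverse image in $X$ is a stable curve with one node.
Assume that $L$ does not have maximal variation.
The fibre of $\mu_L$ through this stable curve has positive dimension and consists of singular curves.
Hence $\mu_L$ is constant on a dense open subset of the dual curve of $B$.

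Let $B'\to B$ be a finite cover by a smooth connected curve on which the $r_i$ become morphisms.
The tangent lines form a $\P^1$-bundle over $B'$ with five sections $b,r_1,\dots,r_4$,
and their cross-ratios are constant.
For $\beta\in B'$ and $i\ne j$, we define, in terms of local intersection numbers,
$$
\nu(\beta):=(r_i\cdot r_j)_\beta-(b\cdot r_i)_\beta-(b\cdot r_j)_\beta .
$$
If $z$ is a fibre coordinate near $\beta$ in which $b=\infty$ and $r_i=z_i$,
then $\nu(\beta)=\ord_\beta(z_i-z_j)$.
The ratios of the differences $z_i-z_j$ are constant,
and so $\nu(\beta)$ does not depend on $i,j$.
The normal bundle of the section $b$ is the pull-back of $T_B$, and $(b-r_i)\cdot(b-r_j)=0$. Hence
$$
\sum_\beta\nu(\beta)=-b^2>0 .
$$
Choose $\beta$ with $\nu(\beta)>0$. Then $r_1,\dots,r_4$ take a common value $r$ at $\beta$.
Put $b_0:=b(\beta)$.

Suppose that $r\ne b_0$. The tangent line at $b_0$ meets $B$ in $2b_0+4r$,
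so it is also the tangent line at $r$.
At a point $\beta'\in B'$ over $r$, two of the $r_i$ take the value $r$, and the other two take the value $b_0$.
The latter pair gives $\nu(\beta')>0$, whereas a mixed pair gives $\nu(\beta')\le0$. This is a contradiction.

Hence $r=b_0$, and in suitable affine coordinates at $b_0$ the curve $B$ is given by
$y=h(x)=x^6+\cdots$.
Let $x_0$ and $x_0+\tau_i$ be the $x$-coordinates of $b$ and $r_i$
in the completed local ring $\Lambda$ of $B'$ at $\beta$.
Since $\nu(\beta)>0$, each $\tau_i/\tau_1$ is a unit with residue $1$.
By the Weierstrass preparation theorem,
$$
h(x_0+\tau)-h(x_0)-h'(x_0)\,\tau=u(\tau)\,\tau^2\prod_{i=1}^4(\tau-\tau_i),
$$
where $u\in\Lambda[[\tau]]$ is a unit with residue $1$.
Comparing the coefficients of $\tau^5$, we see that $\rho:=x_0/\tau_1$ is a unit
whose residue satisfies $6\bar\rho=-4$.
Comparing the coefficients of $\tau^4$, we obtain $15\bar\rho^{\,2}=6$.
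Hence $20=18$ in $k$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
\subsection{Step 1}
If $L$ is very ample, then Theorem~\ref{thm:inf} shows that it has maximal variation.
Otherwise, by~\cite{SD}, $|L|$ defines a finite double cover $\pi:X\to S$
of a surface $S\subset\P^g$ of degree $g-1$, and $|L|=\pi^*|H|$, where $H$ is the hyperplane class.
The surface $S$ is normal and rational.
Hence the covering involution acts by $-1$ on the $2$-form of $X$,
and it is a reflection at each fixed point.
It follows that $S$ and the branch curve $B\in|-2K_S|$ are smooth.

By Proposition~\ref{prop:planes}, we may assume $g\ge3$.
Then $S$ is either the Veronese surface, or a Hirzebruch surface $\F_n$ with
$$
H=\sigma+mF,\qquad \sigma^2=-n,\qquad m\ge n+1,\qquad g=2m-n+1,
$$
where $\sigma$ is a section and $F$ is a fibre.
We have $B\cdot\sigma=4-2n$.
If $\sigma\subset B$, then the smoothness of $B$ gives $0=(B-\sigma)\cdot\sigma=4-n$.
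Hence $n\in\{0,1,2,4\}$, and $\sigma\subset B$ exactly when $n=4$.

The moduli of a smooth member of $|L|$ are those of the $2g+2$ points
in which the corresponding member of $|H|$ meets $B$.

\subsection{Step 2}
Suppose that $S$ is the Veronese surface, so that $X$ is a double plane,
$|H|$ is the system of conics, and $g=5$.
Assume first that this double plane is not the Fermat sextic double plane in characteristic $5$.
The inverse image of a general pair of lines is a stable curve with two components of genus $2$.
A nearby member of $|L|$ isomorphic to it also lies over a pair of lines.
By Proposition~\ref{prop:planes}, it is therefore an isolated point of its fibre of $\mu_L$.

In the Fermat case, we parametrize a conic by $(1,t,t^2)\,P$ with $P\in\GL_3(k)$.
The branch points are the roots of
$$
\sum_{i,j=0}^2a_{ij}\,t^{i+5j},\qquad a_{ij}=\sum_lP_{il}P_{jl}^5 .
$$
The map $P\mapsto(a_{ij})$ has finite fibres, namely the cosets of the finite unitary group,
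and the nine exponents $i+5j$ are distinct.
So these binary forms fill a family of dimension $9$,
and they have at least $9-\dim\GL_2=5$ moduli.

\subsection{Step 3}
Suppose that $n=0$. Let $\TTT:=T_S(-\log B)$.
A section of $\TTT$ lifts to a vector field on $X$, and hence $H^0(S,\TTT)=0$.
For a smooth curve $\Gamma$ transversal to $B$, we have an exact sequence
$$
0\to T_\Gamma(-B)\to\TTT|_\Gamma\to N_{\Gamma/S}\to0,
$$
whose coboundary is the Kodaira--Spencer map of the pointed curve $(\Gamma,\Gamma\cap B)$.
By semicontinuity, it is enough to find one member $\Gamma\in|H|$, possibly reducible, with $H^0(\TTT|_\Gamma)=0$.

On a general member of either ruling, $\TTT$ is an extension of $\OOO$ by $\OOO(-2)$.
So it has at most one section up to scalars, and a non-zero section has no zeros.
Take $\Gamma=\sigma+F_1+\dots+F_m$ with general components,
and suppose that $\TTT|_\Gamma$ has a non-zero section.
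This section is non-zero on every component.
Hence $\TTT$ has a non-zero section on each of the two rulings through a general point of $S$,
and these two sections span the same line at that point.
These lines form a saturated invertible subsheaf of $\TTT$ that has degree $0$ on both rulings.
It is trivial, contrary to $H^0(S,\TTT)=0$.

\subsection{Step 4}
Suppose that $n\in\{1,2,4\}$. We put $e:=4$ if $n\le 2$, and $e:=3$ if $n=4$.
Let $t$ be a general affine coordinate on the base, and let $x$ be a fibre coordinate with $\sigma=\{x=\infty\}$.
The closure of $B\setminus\sigma$ is defined by
$$
f=f_0(t)\,x^e+f_1(t)\,x^{e-1}+\dots+f_e(t),
$$
where the $f_j$ are binary forms written in the coordinate $t$.
The form $f_0$ is non-zero, of degree $2$ if $n=1$ and of degree $0$ otherwise,
and $f_e$ has degree $2n+4$.
This curve is smooth and its class is nef and big, so it is irreducible.
A general member of $|H|$ is given by $c(t)\,x=a(t)$, where $a$ and $c$ have degrees $m$ and $m-n$.
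The roots of
$$
\Phi:=\sum_jf_j\,a^{e-j}c^{\,j}
$$
are among its branch points.
It is enough to show that their cross-ratios generate a field of transcendence degree $g$.
Let $x_1(t),\dots,x_e(t)$ be the roots of $f$.

In this step, we assume that $\lambda(t):=(x_1-x_3)/(x_1-x_2)$ is non-constant for some numbering of the roots.
We write $a=\prod_{i=1}^m(t-t_i)$, and take the $t_i$ and the coefficients of $c$ as $g$ parameters.
Let $\Lambda$ be the henselian local ring of this parameter space at a point $o$
where $c=0$ and the $t_i$ are general.
Let $\mathfrak c\subset\Lambda$ be the ideal generated by the coefficients of $c$.
By Hensel's lemma, the equation $a(t)=c(t)\,x_j(t)$ has a solution
$$
t_{ij}=t_i+c(t_i)\,y_{ij},\qquad y_{ij}\in\Lambda,\qquad
y_{ij}\equiv x_j(t_i)/a'(t_i)\mod\mathfrak c .
$$
The $t_{ij}$ are roots of $\Phi$.
For each $i$, we choose two more roots $P_i,Q_i$ of $\Phi$ such that $t_i,P_i,Q_i$ take distinct values at $o$.
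If $m\ge3$, we choose them among the $t_{i'1}$.
If $m=2$, then $n=1$, and we take for $Q_i$ a root that specializes to a zero of $f_0$,
after replacing $\Lambda$ by a finite extension.

The cross-ratio
$$
\frac{(t_{i1}-t_{i2})(P_i-Q_i)}{(t_{i1}-Q_i)(P_i-t_{i2})}
$$
is $c(t_i)$ times a unit. Since $m>\deg c$, these $m$ cross-ratios generate $\mathfrak c$.
The cross-ratio
$$
\frac{(t_{i1}-t_{i3})(P_i-t_{i2})}{(t_{i1}-t_{i2})(P_i-t_{i3})}
$$
lies in $\Lambda$, and is congruent to $\lambda(t_i)$ modulo $\mathfrak c$.
As $\lambda$ is non-constant, the map defined by these $2m$ cross-ratios has $o$
as an isolated point of its fibre. Hence its image has dimension $g$.

\subsection{Step 5}
It remains to treat the case where all ratios of differences of $x_1,\dots,x_e$ are constant.
The Galois group of $f$ over $k(t)$ then acts by affine transformations
on a constant configuration of $e$ points of the affine line.
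Its order is invertible in $k$, so it is a cyclic group of rotations, and it acts transitively.
Hence $f=f_0\,((x-z)^e+\rho)$ with $z,\rho\in k(t)$.
The coefficient of $x$ shows that $f_0z^{e-1}$ has no poles.
Since $\deg f_0<e-1$, the rational section $z$ of $\OOO_{\P^1}(n)$ has no poles.
After translating $x$, we may assume that
$$
f=f_0\,x^e+b,\qquad \Phi=f_0\,a^e+b\,c^e .
$$
The form $b$ has $2n+4$ simple zeros, because $B$ is smooth.

Let $(a,c)$ be general, and let $(\dot a,\dot c)$ be a first-order deformation
that preserves the cross-ratios of the roots of $\Phi$.
We have to show that $(\dot a,\dot c)$ is proportional to $(a,c)$.
We have $\dot\Phi=\xi\Phi+\gamma\Phi$, where $\gamma\in k$ and $\xi\in\mathfrak{sl}_2$ acts on binary forms as a derivation.
Reducing modulo $a^{e-1}$, and using that $a$ and $c$ are coprime, we obtain
\begin{equation}\label{eq:def}
c\cdot\xi b-b\,(e\,\dot c-e\,\xi c-\gamma c)=a^{e-1}\ell,
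\end{equation}
where $\ell$ is a form of degree $n+4-(e-2)m$, understood to be zero if this number is negative.
Let $\xi(t)\,\partial/\partial t$ be the vector field of $\xi$, so that $\deg\xi(t)\le2$. Then
\begin{equation}\label{eq:system}
c(r)\,b'(r)\,\xi(r)=a(r)^{e-1}\ell(r)\qquad\textrm{for every zero $r$ of $b$}.
\end{equation}
We claim that this linear system for $(\xi,\ell)$ has only the trivial solution.
This is an open condition on $(a,c)$, so it is enough to verify it for one pair.

If $m\ge3$, we take $a$ vanishing at exactly three zeros of $b$, and $c$ vanishing at none.
Then $\xi=0$. Moreover $\ell$ has $2n+1>\deg\ell$ zeros, and so $\ell=0$.

If $m=2$, then $n=1$, and $c$ and $\ell$ are linear.
Let $r_1,\dots,r_6$ be the zeros of $b$, and take $a=(t-r_1)(t-r_2)$ and $c=t-r_3$.
Then~\eqref{eq:system} gives $\xi(t)=\kappa a$ and $\ell=\kappa'c$ with
$\kappa\,b'(r)=\kappa'a(r)^2$ for $r=r_4,r_5$.
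A non-trivial solution can exist only if
$$
w(r_1)\,w(r_2)=\frac{b'(r_4)}{b'(r_5)},\qquad\textrm{where}\quad w(r):=\left(\frac{r_4-r}{r_5-r}\right)^2 .
$$
The function $w$ takes each value at most twice, so it is not constant on $\{r_1,r_2,r_3,r_6\}$.
Hence this equality fails for a suitable numbering of these four zeros. The claim is proved.

Now~\eqref{eq:def} gives $e\,\dot c=\gamma c$, and then $\dot\Phi=\gamma\Phi$ gives $e\,\dot a=\gamma a$.
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
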